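# Adaptive agents with asymmetric information at arbitrary learning rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the original on-line dynamics of the market with private information of Berg et al. at any learning rate $\Gamma$. We prove that time-averaged prices converge to the static equilibrium for every $\Gamma$, also for heterogeneous and sophisticated agents. For $N$ price takers we prove that price fluctuations are $O(N^{-1/2})$ however large $\Gamma$ is. We then solve the stationary dynamical mean-field equations for price takers, including the fluctuations left open by De Martino and Galla. This gives the volatility in all phases and the dependence on initial conditions in the non-ergodic one. It also reveals a new transition, beyond which an efficient market fluctuates forever and the fraction of active traders locks to $2/\Gamma$.

## 1. Introduction

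Statistical mechanics describes the average behaviour of Minority Games (MGs) and related market models in great detail [3]. Their fluctuations are harder to compute, because they involve correlation and response functions at all time scales. The market of Berg, Marsili, Rustichini and Zecchina [1], in which each trader sees only a private signal, is a case in point.

Berg et al. computed its equilibria with replicas and related them to learning in the limit $\Gamma\to0$. In simulations they found that average prices do not depend on $\Gamma$, while the volatility grows about linearly with it. De Martino and Galla [2] applied generating functionals to a batch version and obtained the persistent order parameters, assuming an ergodic steady state. They left the volatility and its dependence on $\Gamma$ open, and did not solve the non-ergodic phase.

Related work does not settle these questions. For the on-line MG, Coolen and Heimel [4] expressed the volatility through the full two-time order parameters. Marsili and Challet [5] obtained a Boltzmann distribution for MG scores after approximating the noise covariance. The present learning rule is a form of stochastic dual averaging, for which Flammarion and Bach [6] proved convergence of time averages below a threshold step size. Fan and Wang [7] proved a mean-field limit for multi-pass stochastic gradient descent, but over finite times only.

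Our aim is to treat the on-line market without restricting $\Gamma$. Section 3 contains proofs, valid at finite $N$, that average prices reach equilibrium and that the volatility is bounded uniformly in $N$. Sections 4 and 5 compute the volatility for $N\to\infty$. Those two sections rely on the cavity method and on stationarity. They are derivations at the level of [2, 4], not mathematical proofs.

## 2. Model definitions

There are $N$ agents and $\Omega=\alpha N$ states. In state $\omega$ the asset returns $R^\omega=\overline R+\widetilde R^\omega/\sqrt N$, and agent $i$ sees the signal $k_i^\omega=\pm1$. The signals are independent fair signs, and the $\widetilde R^\omega$ are independent centred Gaussians of variance $\lambda^2$. Both are quenched.

Agent $i$ holds a propensity $u_a$ for each pair $a=(i,\sigma)$, $\sigma=\pm1$, and invests $z_a=f_a(u_a)\ge0$ on seeing $\sigma$. With $A_a^\omega=\delta_{\sigma,k_i^\omega}$, the price and the excess return in state $\omega$ are

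$$p^\omega=\frac1N A^\omega\cdot z,\qquad r_\omega=R^\omega-p^\omega .$$

In each round $\ell$ a state $\omega$ is drawn uniformly and independently, and

$$u_a(\ell+1)=u_a(\ell)+\Gamma_aA_a^\omega\Big[r_\omega-\frac\eta Nz_a\Big].\tag{1}$$

The parameter $\eta\ge0$ measures how far agents correct for their own impact. The *standard model* has price takers ($\eta=0$), a common rate $\Gamma_a=\Gamma$, and $f_a(u)=u_+=\max(u,0)$, as in [2].

Put $x_i=(z_{i+}+z_{i-})/2$ and $y_i=(z_{i+}-z_{i-})/2$, and let $\langle\cdot\rangle$ denote a time average. The observables are

$$H=\sum_\omega\langle R-p|\omega\rangle^2,\qquad q=\frac1N\sum_i\langle y_i\rangle^2,\qquad \delta p^2=\frac1\alpha\sum_\omega\big\langle(p-\langle p|\omega\rangle)^2\big|\omega\big\rangle .$$

We call $\delta p^2$ the volatility.

The static equilibria [1] minimise, over $z\ge0$, the convex quadratic function

$$H_\eta(z)=\sum_\omega\Big[r_\omega^2+\frac{\eta}{N^2}\sum_aA_a^\omega z_a^2\Big].$$

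All minimisers $z^*$ have the same prices $p_*^\omega$ and excess returns $r^*_\omega$. For $\eta=0$, Refs. [1, 2] find three phases. The market is efficient ($H=0$) and non-ergodic for $\alpha<\alpha_c$. It is inefficient in the "1+0 phase" $\alpha_c<\alpha<\alpha^\star$ and in the "2-phase" $\alpha>\alpha^\star=1+2\lambda^2/(\pi\overline R^2)$.

## 3. Exact results at finite size

We use the strong law for martingales with bounded increments. Almost surely, a quantity with bounded increments changes over $L$ rounds by the sum of its conditional mean increments, up to $o(L)$. Likewise, averages conditioned on $\omega$ equal plain time averages of the corresponding functions of $p^\omega(z(\ell))$. Where a time average is not known to converge, our statements hold for each of its limit points.

### 3.1 Average prices

**Theorem 1.** *Fix any signals, returns and initial conditions, any $\eta\ge0$ and any rates $\Gamma_a>0$. Let the $f_a\ge0$ be locally bounded, with $f_a(u)\to0$ as $u\to-\infty$ and $f_a(u)\to\infty$ as $u\to\infty$. Then, almost surely, the time-averaged investments approach the set of minimisers of $H_\eta$, and $\langle p|\omega\rangle=p_*^\omega$ for every $\omega$.*

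*Proof.* Let $R_{\max}=\max_\omega|R^\omega|$. Choose $U\ge\max_au_a(0)$ such that $f_a(u)\ge NR_{\max}$ for all $a$ and all $u\ge U$. If $u_a\ge U$ and $A_a^\omega=1$, this one investment makes $p^\omega\ge R_{\max}$, so $u_a$ cannot increase. In any round $u_a$ increases by at most $\Gamma_aR_{\max}$. Hence $u$ is bounded above, and $z$ and the increments of $u$ are bounded.

The mean increment of $u_a/\Gamma_a$ is $(b-Mz)_a$, where

$$b=\frac1\Omega\sum_\omega R^\omega A^\omega,\qquad M=\frac1{N\Omega}\sum_\omega\big[A^\omega (A^\omega)^{T}+\eta\,\mathrm{diag}\,A^\omega\big]\succeq0 .$$

The gradient of $H_\eta$ is a positive multiple of $Mz-b$. A minimiser $z^*$ therefore has $d:=Mz^*-b\ge0$ and $d\cdot z^*=0$. Set $X(L)=\sum_{\ell<L}(z(\ell)-z^*)$. Summing (1) gives

$$(MX(L))_a=-u_a(L)/\Gamma_a-Ld_a+o(L).\tag{2}$$

In round $L$, the quantity $X\cdot MX$ thus changes by

$$2(z-z^*)\cdot MX+O(1)=-2\sum_a\frac{z_au_a}{\Gamma_a}+2\sum_a\frac{z_a^*u_a}{\Gamma_a}-2L\,z\cdot d+o(L).$$

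The first term is at most $o(L)$, because $|u_a|=O(L)$ and $f_a$ vanishes at $-\infty$. The second is bounded above, and the third is non-positive. So $X\cdot MX=o(L^2)$, which gives $A^\omega\cdot X=o(L)$ for each $\omega$. This is the claim about prices.

It also gives $MX=o(L)$, so that by (2)

$$u_a(L)/L\to-\Gamma_ad_a .\tag{3}$$

Hence $z_a\to0$ whenever $d_a>0$. Every limit point $\bar z\ge0$ of the time averages satisfies $M\bar z-b=d\ge0$ and $d\cdot\bar z=0$, and is therefore a minimiser. ∎

Thus $H$ takes its static value at every learning rate. So does $q$, whenever the minimisers agree on the $y_i$.

The optimality conditions were used in [5] under the assumption of a steady state, and summing the update rule is also the starting point of [6]. The upper bound on $u$ is what removes both that assumption and the limit on the step size. The proof only needs $(A,R)$ to be drawn independently from a finite set, so it covers noisy signals too.

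### 3.2 Price fluctuations

From now on we consider the standard model. Write $\mathcal E=\sum_\omega r_\omega^2$, so that $\langle\mathcal E\rangle=H+\alpha\,\delta p^2$ by Theorem 1. Define

$$V(u)=\frac1N\sum_a\Big[\tfrac12(u_a)_+^2-z_a^*u_a+\tfrac12(z_a^*)^2\Big]\ \ge\ \frac{\|z-z^*\|^2}{2N}.$$

By Taylor's formula, a round with state $\omega$ changes $V$ by

$$\Delta_\omega V=\Gamma r_\omega(r_\omega^*-r_\omega)+\tfrac12\Gamma^2\rho_\omega r_\omega^2,\tag{4}$$

where

$$\rho_\omega=\frac2N\int_0^1(1-t)\,\#\{a:A_a^\omega=1,\ u_a+t\Gamma r_\omega>0\}\,dt\ \in[0,1].$$

This is the fraction of agents who invest in state $\omega$, averaged along the step.

By (3) and $d\cdot z^*=0$ we have $V=o(L)$. The sum $D=\sum_\omega\Delta_\omega V$ therefore has zero time average. This yields the sum rule

$$\alpha\,\delta p^2=\frac\Gamma2\Big\langle\sum_\omega\rho_\omega r_\omega^2\Big\rangle,\tag{5}$$

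a stationarity identity of the kind studied in [8]. It implies

$$\delta p^2\le\frac{\Gamma}{2-\Gamma}\,\frac H\alpha\qquad(\Gamma<2).\tag{6}$$

One might expect the fluctuations to leave the scale $N^{-1/2}$ at some finite $\Gamma$. They never do. Let $K$ be the $\Omega\times N$ matrix of signals. Call a sample *regular* with constant $c_0$ if, for all $\omega$ and $i$,

$$\|K\|^2\le c_0N,\quad \sum_\omega(R^\omega-\overline R)^2\le c_0\overline R^2,\quad |R^\omega-\overline R|\le\frac{\overline R}2,\quad \Big|\sum_\omega k_i^\omega\Big|\le\frac\Omega2 .$$

Since $\|K\|/\sqrt N\to1+\sqrt\alpha$ [9], samples are regular with probability tending to one, for a suitable $c_0(\alpha,\lambda/\overline R)$.

**Theorem 2.** *For every $\Gamma>0$ there is a finite constant $C(\Gamma,c_0)$ such that, for every regular sample of any size and every initial condition, $H+\alpha\,\delta p^2\le C(\Gamma,c_0)\overline R^2$ almost surely.*

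The idea is that $V$ can only grow if many propensities are crowded near zero. Large fluctuations disperse such a crowd, and a second convex function measures this dispersal.

*Proof.* Rescale so that $\overline R=1$. Taking $z_a\equiv1$ shows that $H\le c_0$, so by (6) we may assume $\Gamma\ge1$. Constants $c,C>0$ depend only on $\Gamma$ and $c_0$. Define

$$F(u)=\min_\theta\Big[\frac1N\sum_a\log(1+e^{u_a-\theta})+\frac{\theta}{2\Gamma}\Big].$$

This function is convex. Its gradient is $\zeta/N$, where $\zeta_a=1/(1+e^{\theta-u_a})$ and $\theta$ is fixed by $\sum_a\zeta_a=N/(2\Gamma)$. By convexity,

$$B_\omega:=\Delta_\omega F-\Gamma r_\omega A^\omega\cdot\zeta/N\ \ge0 .$$

*Step 1: the average of $\sum_\omega B_\omega$.* We have $A^\omega\cdot\zeta/N=1/(4\Gamma)+\beta_\omega$, where $\beta_\omega=\sum_ik_i^\omega(\zeta_{i+}-\zeta_{i-})/(2N)$ and $\sum_\omega\beta_\omega^2\le c_0/4$.

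The condition $d\cdot z^*=0$ reads $\sum_\omega r^*_\omega p_*^\omega=0$. Hence $|\sum_\omega r_\omega^*|=|\sum_\omega r_\omega^*(1-p_*^\omega)|\le2c_0$.

Since $u$ is bounded above, so is $F$, and $\langle\sum_\omega\Delta_\omega F\rangle\le0$. Using $\langle r_\omega\rangle=r_\omega^*$ and the Cauchy–Schwarz inequality,

$$\Big\langle\sum_\omega B_\omega\Big\rangle\le C+C\langle\mathcal E\rangle^{1/2}.\tag{7}$$

*Step 2: a bound on the drift.* We show that in every configuration

$$D\le-\mathcal E/8+C+C\sum_\omega B_\omega.\tag{8}$$

Let $S=\sum_az_a/N$, and distinguish three cases.

(i) *Large total investment.* If $r_\omega\ge0$, then $r_\omega\le3/2$ and $\Delta_\omega V\le C$. If $r_\omega<0$, use $\Gamma\ge1$ and $N^{-1}\sum_aA^\omega_a(u_a-t)_+\ge p^\omega-t\ge|r_\omega|-t$ to get

$$\Delta_\omega V\le-\int_0^{|r_\omega|}(|r_\omega|-t)\,dt+\Gamma|r_\omega|p_*^\omega .$$

In both cases $\Delta_\omega V\le-r_\omega^2/4+C_1$ for a constant $C_1$.

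Each $a$ has $A_a^\omega=1$ in at least a quarter of the states, so the mean price is at least $S/4$. Put $S_0=6+4\sqrt{8C_1}$. If $S>S_0$, then $\mathcal E\ge8C_1\Omega$ and $D\le-\mathcal E/8$.

In the remaining cases $S\le S_0$. Then $|\Gamma r_\omega|\le t_0:=\Gamma S_0$, and (4) gives

$$D\le-\tfrac34\Gamma\mathcal E+\Gamma H+\tfrac12\Gamma^2\sum_\omega\rho_\omega r_\omega^2.\tag{9}$$

(ii) *At most $N/\Gamma$ propensities exceed $-t_0$.* Then every $\rho_\omega\le1/\Gamma$, and (9) implies (8).

(iii) *More than $N/\Gamma$ propensities exceed $-t_0$.* At most $N/(4\Gamma)$ of them exceed $4t_0$, since $S\le S_0$. The set $W=\{a:-t_0<u_a\le4t_0\}$ therefore has $|W|>3N/(4\Gamma)$. These two counts and $\sum_a\zeta_a=N/(2\Gamma)$ force

$$-t_0<\theta\le4t_0+\log(8\Gamma).$$

Let $W_\omega$ be the number of $a\in W$ with $A_a^\omega=1$. The bound on $\|K\|$ gives $\sum_\omega(W_\omega-|W|/2)^2\le c_0N|W|/4$. So all but at most $6c_0\Gamma$ states are *balanced*, meaning that $|W|/4\le W_\omega\le3|W|/4$.

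Along the line $u+tA^\omega$ one finds

$$\frac{d\theta}{dt}=\frac{n_1}{n_0+n_1},\qquad \frac{d^2F}{dt^2}=\frac{n_0n_1}{n_0+n_1},\qquad n_j=\frac1N\sum_{a:A_a^\omega=j}\zeta_a(1-\zeta_a).$$

For $|t|\le t_0$ and $a\in W$, the difference $u_a+tA_a^\omega-\theta$ stays bounded by $C$. In a balanced state we thus have $n_0,n_1\ge c$, and hence $B_\omega\ge c\,r_\omega^2$. Each unbalanced state has $r_\omega^2\le S_0^2$. Therefore $\mathcal E\le C+C\sum_\omega B_\omega$, and (9) again implies (8).

*Step 3.* Average (8) over time, and use $\langle D\rangle=0$ and (7). This gives $\langle\mathcal E\rangle\le C+C\langle\mathcal E\rangle^{1/2}$, which bounds $\langle\mathcal E\rangle$. ∎

### 3.3 Efficient samples

Suppose that the set $\mathcal Z$ of investments with $p^\omega=R^\omega$ for all $\omega$ is non-empty. Let $z^\dagger$ minimise $J(z)=\frac12\|z\|^2-u(0)\cdot z$ on $\mathcal Z$. Let $\rho^\dagger_\omega$ be the fraction of agents who invest in state $\omega$ at $z^\dagger$. The first assertion below is the known selection principle of Bregman projection methods [10].

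**Proposition 3.** *If $\Gamma<2$, then $z(\ell)\to z^\dagger$ almost surely. If $\Gamma\rho_\omega^\dagger>2$ for all $\omega$, then almost surely $z(\ell)$ does not converge unless it lands exactly on $z^\dagger$ in finite time.*

*Proof.* Write $V_{z^*}$ for the function $V$ built on $z^*\in\mathcal Z$. By (4), $\Delta_\omega V_{z^*}=-\Gamma r_\omega^2(1-\Gamma\rho_\omega/2)$, whatever $z^*$ is. Hence $V_{z^*}-V_{z'}=[J(z^*)-J(z')]/N$ at all times, for any $z^*,z'\in\mathcal Z$.

If a subsequence of $z(\ell)$ tends to $z'\in\mathcal Z$, then $V_{z'}\to0$ along it. Since $V_{z^*}\ge0$, this forces $z'=z^\dagger$.

For $\Gamma<2$ such a subsequence exists by (6). As $V$ is then non-increasing, $V_{z^\dagger}\to0$.

For any $\Gamma$, a limit of $z(\ell)$ lies in $\mathcal Z$ by Theorem 1, so it equals $z^\dagger$. Eventually $\rho_\omega\ge\rho_\omega^\dagger$. Under the second hypothesis $V_{z^\dagger}$ is then non-decreasing and tends to zero, so it must vanish. ∎

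## 4. Dynamical mean-field analysis

### 4.1 The effective-agent process

We now let $N\to\infty$, with initial conditions $u_{i\sigma}(0)=\sigma u_0$ as in [2]. At all times $u_{i\sigma}=s+\sigma v_i$, where one round acts as

$$s\to s+\tfrac12\Gamma r_\omega,\qquad v_i\to v_i+\tfrac12\Gamma k_i^\omega r_\omega .$$

The variable $s$ is common to all agents. The investments derive from a potential:

$$\Phi(s,v)=\tfrac14\big[(s+v)_+^2+(s-v)_+^2\big],\qquad x=\partial_s\Phi,\qquad y=\partial_v\Phi .$$

We measure time as $t=\ell/\Omega$ and split the excess return as $\sqrt N r_\omega=m+e_\omega$, with

$$m=\frac1{\sqrt N}\sum_i(\overline R-x_i),\qquad e_\omega=\widetilde R^\omega-\frac1{\sqrt N}\sum_ik_i^\omega y_i .$$

There are four order parameters:

- the correlation $Q(t,t')=N^{-1}\sum_iy_i(t)y_i(t')$;
- the mean response $G(t,t')$ of $y_i(t)$ to a displacement of $v_i$ at time $t'$;
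- the mean square $\Sigma$ of $\sqrt Nr$, equal to $H/\alpha+\delta p^2$ in a steady state;
- the fraction $\rho=G(t^+,t)$ of positive propensities.

*The common mode.* To leading order, one round changes $m$ by $-g(m+e_\omega)$, where $g=\Gamma\rho/2$. This mode relaxes within a few rounds. It fixes $s(t)$ through the condition that $x$ has mean $\overline R$. Its values at different visits to a given state are independent and centred. Equating its mean square before and after a round gives

$$\langle m^2\rangle=g\Sigma/2.\tag{10}$$

*A cavity state.* Add one state to the market. It is visited at Poisson times $t_j$ of rate one. Let $\psi(t)=\sum_j\sqrt N r(t_j)\,\delta(t-t_j)$.

Its signals are independent of the unperturbed trajectory. Without feedback, $e(t)$ is therefore a Gaussian process $h(t)$ with covariance $\lambda^2+Q$. The visits push $v_i$ at the rate $\Gamma k_i\psi/(2\sqrt N)$, so linear response gives $e=h-\frac\Gamma2G\psi$.

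Write $\psi=e+\xi$. Visits are independent of the past, so $\xi$ is a martingale noise. It is centred, white with intensity $\Sigma$, and uncorrelated with $h$. Hence

$$\psi=\big(1+\tfrac\Gamma2G\big)^{-1}(h+\xi).\tag{11}$$

*A cavity agent.* A new agent obeys $\dot v=\frac{\Gamma}{2\sqrt N}\sum_\omega k^\omega\psi^\omega$. The unperturbed $\psi^\omega$ contribute a Gaussian noise whose covariance is $\alpha$ times that of (11).

The agent also shifts each $h^\omega$ by $-k^\omega y/\sqrt N$. This contributes the reaction term $-\frac{\Gamma\alpha}2(1+\frac\Gamma2G)^{-1}y$. Its influence through $m$ is multiplied by independent signs and is $O(N^{-1/2})$. Applying $1+\frac\Gamma2G$, we obtain

$$\frac1\alpha\Big[\frac2\Gamma\dot v(t)+\int_0^tG(t,t')\dot v(t')\,dt'\Big]=-y(t)+w(t),\tag{12}$$

where $w$ is a centred Gaussian noise with covariance

$$\frac1\alpha\big[\lambda^2+Q(t,t')+\Sigma\,\delta(t-t')\big].$$

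The order parameters are averages over (12). This is the on-line counterpart of the effective process of [2], and its structure parallels [4, 7].

### 4.2 The fluctuation–dissipation relation

We assume a steady state with

$$Q=q+\widetilde Q(t-t'),\qquad G=G_\infty+\widetilde G(t-t'),$$

where $\widetilde Q$ and $\widetilde G$ are integrable. The constant $G_\infty$ allows for non-ergodicity. The component of $v$ orthogonal to all signal vectors is conserved, and we assume that the final state remembers only this component. A displacement then has the same permanent effect whenever it is applied.

The noise $w$ has a static part $\bar w$, which is Gaussian with variance

$$\Lambda^2=(\lambda^2+q)/\alpha .$$

Let $\hat G$ and $\hat Q$ be the Fourier transforms at frequency $\nu\ne0$. The friction kernel and the noise spectrum of (12) are

$$\hat\gamma=(2/\Gamma+\hat G)/\alpha,\qquad \hat S=(\Sigma+\hat Q)/\alpha .$$

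For $\Sigma>0$, define

$$T=\Gamma\Sigma/4,\qquad \Delta(\nu)=2T\,\mathrm{Re}\,\hat G-\hat Q .$$

We show that $\Delta=0$, so that no equilibrium ansatz is needed. If $s$ drifts (Section 5.2), $v$ is measured in the co-moving frame. Agents who have stopped investing do not contribute.

Let $j(\nu)$ be the real part of the cross-spectrum of $y$ and $\dot v$. By (12), the response of $y$ to $w$ is $\hat G/\hat\gamma$. Gaussian integration by parts then shows that $y$ and $w$ have cross-spectrum $\hat G\hat S/\hat\gamma$. Since $\dot v=(w-y)/\hat\gamma$,

$$j=\frac{\hat S\,\mathrm{Re}\,\hat G-\hat Q\,\mathrm{Re}\,\hat\gamma}{|\hat\gamma|^2}=\frac{2\Delta}{\Gamma\alpha|\hat\gamma|^2}.$$

Two conditions constrain $j$. First, $\int j\,d\nu=0$, because $y\dot v$ is the time derivative of $\Phi$.

Second, the entropy production is non-negative. A path has action $\frac12\int\frac{d\nu}{2\pi}|\hat\gamma\dot v+y|^2/\hat S$, and its Jacobian is invariant under time reversal. Reversal replaces $\hat\gamma$ by $-\hat\gamma^*$ in the action. The relative entropy rate of the process with respect to its reversal is therefore, as in [11],

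$$\dot{\mathcal S}=-\int\frac{d\nu}{2\pi}\,\frac{2\,\mathrm{Re}\,\hat\gamma}{\hat S}\,j\ \ge0 .$$

Now use the identity

$$\frac{2\,\mathrm{Re}\,\hat\gamma}{\hat S}=\frac1T\Big[1+\frac{\Delta}{\Sigma+\hat Q}\Big].$$

The constant term drops out by the first condition, and we are left with

$$0\le\dot{\mathcal S}=-\frac2{\Gamma\alpha T}\int\frac{d\nu}{2\pi}\,\frac{\Delta^2}{|\hat\gamma|^2(\Sigma+\hat Q)} .$$

Hence $\Delta=0$. Every steady state satisfies

$$\widetilde Q(t)=T\,\widetilde G(|t|).\tag{13}$$

The fluctuating part of $w$ thus has covariance $T[(4/\Gamma)\delta(t)+\widetilde G(|t|)]/\alpha$. This is the relation between noise and friction for a thermal bath at temperature $T$ [12]. The constant $G_\infty$ acts in (12) as a spring of stiffness $\kappa=G_\infty/\alpha$, attached at $u_0$. For constant $s$, the stationary distribution at given $\bar w$ is therefore

$$\pi(v)\propto\exp\Big\{-\frac1T\Big[\Phi(s,v)+\frac\kappa2(v-u_0)^2-\bar wv\Big]\Big\},\tag{14}$$

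whatever the shape of $\widetilde G$. For $\kappa=0$ this has the form proposed for the MG in [5]. Here it is obtained for single agents without approximating the noise covariance.

### 4.3 Price/return fluctuations

Put $\hat g=\Gamma\hat G/2$. By (11), $e=(h-\hat g\xi)/(1+\hat g)$. The static part of $e$ has variance

$$\frac H\alpha=\frac{\lambda^2+q}{(1+\Gamma\chi/2)^2},\qquad\chi=\int_0^\infty G\,dt .$$

By (13), $\hat Q=\Sigma\,\mathrm{Re}\,\hat g$. The fluctuating part of $e$ therefore has spectrum

$$\frac{\hat Q+\Sigma|\hat g|^2}{|1+\hat g|^2}=\Sigma\,\mathrm{Re}\,\frac{\hat g}{1+\hat g}.$$

The kernel $\hat g/(1+\hat g)$ is causal and takes the value $g$ at time $0^+$. The spectrum thus integrates to $g\Sigma/2$. Adding (10) gives $\delta p^2=g\Sigma$, or equivalently

$$\boxed{\ \delta p^2=2T\rho(T),\qquad\frac2\Gamma=\rho(T)+\frac{H}{2\alpha T}\ }\tag{15}$$

The active fraction $\rho(T)$ is a one-time average over the Boltzmann distribution. No two-time function remains.

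## 5. Steady states

### 5.1 General considerations

We write $\langle\cdot\rangle_\pi$ for the Boltzmann average and $\mathbb E$ for the average over $\bar w$. In every phase

$$\mathbb E\langle x\rangle_\pi=\overline R,\qquad q=\mathbb E\langle y\rangle_\pi^2,\qquad\rho=\mathbb E\langle\partial_v^2\Phi\rangle_\pi.\tag{16}$$

Let $\mathsf n$ and $\mathsf N$ be the standard Gaussian density and distribution function, and define

$$I_n(a)=2\int_0^\infty\xi^n\,\mathsf n(a+\xi)\,d\xi .$$

### 5.2 The 1+0 phase

Here $\kappa=0$ and $s$ decreases linearly in time. Define $a$ by $a\Lambda=\hat\gamma(0)|\dot s|$.

Agents with $|\bar w|<a\Lambda$ cannot keep up with $s$ and stop investing. The others keep one propensity $u$ finite. In the co-moving frame, friction reduces their static force to $y_*=|\bar w|-a\Lambda$, so that

$$\pi(u)\propto\exp\big[-(u_+^2/4-y_*u)/T\big].$$

Integration by parts gives $\langle x\rangle_\pi=|\langle y\rangle_\pi|=y_*$ at every $T$. From (16) and $\chi=\hat\gamma(0)I_0$ we obtain

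$$\Lambda=\frac{\overline R}{I_1},\qquad q=\Lambda^2I_2,\qquad\alpha=I_2+\frac{\lambda^2}{\overline R^2}I_1^2,\qquad H=\Lambda^2(\alpha-I_0)^2.\tag{17}$$

The phase extends from $a=0$, where $\alpha=\alpha^\star$, to the value $a_c$ at which $\alpha=I_0=\alpha_c$.

The probability that $u>0$ is $\Pi(y_*\sqrt{2/T})$, where

$$\Pi(b)=\frac{b\,\mathsf N(b)}{b\,\mathsf N(b)+\mathsf n(b)}.$$

Hence

$$\rho(T)=\int_0^\infty\mathsf n(a+\xi)\,\Pi\big(\Lambda\xi\sqrt{2/T}\big)\,d\xi.\tag{18}$$

Since $\Pi$ is increasing, $\rho(T)$ decreases from $I_0/2$ to zero. Equation (15) therefore has exactly one solution for each $\Gamma$. Together, (15), (17) and (18) give the volatility in parametric form.

### 5.3 The 2-phase

Here $\kappa=0$ and $s$ is constant. Integration by parts in (14) gives $\langle y\rangle_\pi=\bar w$. Hence

$$q=\Lambda^2=\frac{\lambda^2}{\alpha-1},\qquad H=\lambda^2(\alpha-1).$$

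The first condition in (16) fixes $s(T)$. As $s$ runs over the real line, $\mathbb E\langle x\rangle_\pi$ runs from $\mathbb E|\bar w|$ to infinity. A solution thus exists for $\overline R>\Lambda\sqrt{2/\pi}$, which is the condition $\alpha>\alpha^\star$. The volatility follows from (14)–(16).

As $T\to0$ one finds $x=\max(s,|\bar w|)$. Thus $s$ solves $\mathbb E\max(s,|\bar w|)=\overline R$, and

$$\rho(0)=1-\tfrac12I_0(s/\Lambda).$$

A fraction $I_0(s/\Lambda)$ of the agents invest under one signal only. For these initial conditions this corrects the description in [2], where all agents invest under both.

### 5.4 The non-ergodic phase

Now $\kappa>0$ and $H=0$. A displacement of $v$ permanently shifts $u_0$ in (14). So $G_\infty=\mathbb E\,\partial_{u_0}\langle y\rangle_\pi=\kappa\,\mathbb E\,\partial_{\bar w}\langle y\rangle_\pi$, that is,

$$\mathbb E\,\partial_{\bar w}\langle y\rangle_\pi=\alpha.\tag{19}$$

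Equations (16) and (19) form a closed system for $s$, $\kappa$, $q$ and $\rho$, for any $T$ and any initial bias $u_0$. There are two types of solution.

*Frozen markets* have $T=0$ and $\delta p^2=0$. The distribution (14) concentrates on the root of $y+\kappa v=\bar w+\kappa u_0$, and describes the point $z^\dagger$ of Proposition 3. By (4), this point is locally stable for $\Gamma$ below, and unstable above,

$$\Gamma_c=2/\rho(0).\tag{20}$$

For example, take $u_0=0$ and $s\le0$, and put $a=\kappa|s|/\Lambda$. Then $|y|=(|\bar w|-a\Lambda)_+/(1+2\kappa)$, and (19) gives $1+2\kappa=I_0/\alpha$. Equation (16) yields

$$\alpha=\frac{I_0^2}{I_2+(\lambda/\overline R)^2I_1^2},\qquad q=\overline R^2\frac{I_2}{I_1^2},\qquad\Gamma_c=\frac4{I_0},\qquad 0\le a<a_c .$$

So $\Gamma_c$ rises from $4$ at $\alpha=1/\alpha^\star$ to $4/\alpha_c$ at $\alpha=\alpha_c$. For $\alpha<1/\alpha^\star$ one has $s>0$ and $2<\Gamma_c<4$.

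*Fluctuating markets* have $T>0$, and (15) becomes

$$\rho(T)=2/\Gamma,\qquad\delta p^2=4T/\Gamma.\tag{21}$$

Average prices still equal returns, by Theorem 1, but the fluctuations sustain themselves. They spread the propensities until the active fraction is exactly $2/\Gamma$. On this branch $q$ depends on the learning rate through $T$, as well as on $u_0$. The mechanism resembles the edge of stability of gradient descent [13] and the sparsity induced by large step sizes [14].

### 5.5 Comparison with earlier results

For $\alpha>\alpha_c$, the persistent order parameters coincide with those of [1, 2] and do not depend on $T$, as Theorem 1 requires. The relation $\delta p^2=g\Sigma$ is the sum rule (5) with $\rho_\omega\to\rho$, although it was derived without using (5).

In both inefficient phases, (15) has simple limits. For small $\Gamma$ one has $T\to0$. For large $\Gamma$ one has $T\to\infty$ and $s<0$, and the positive investments become half-Gaussian with mean $\sqrt{4T/\pi}$. The first condition in (16) then gives $\rho\simeq\overline R\sqrt{\pi/(4T)}$. Hence

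$$\delta p^2\simeq\frac{\rho(0)H}{2\alpha}\,\Gamma\quad(\Gamma\to0),\qquad\qquad\delta p^2\simeq\frac\pi4\overline R^2\,\Gamma\quad(\Gamma\to\infty).$$

The second slope depends on neither $\alpha$ nor $\lambda$. The volatility is finite at every $\Gamma$, in agreement with Theorem 2. Its growth is consistent with the roughly linear dependence observed in [1].

## 6. Concluding remarks

We have proved that the on-line market reaches its equilibrium prices on average at every learning rate. This holds for heterogeneous rates, general investment rules and any degree of impact correction. For the standard model we have also proved that the volatility is bounded uniformly in the number of agents.

Within dynamical mean-field theory, the steady states obey a fluctuation–dissipation relation. It reduces the volatility problem posed in [2] to equation (15), closes the equations of the non-ergodic phase, and adds the boundary (20) to the phase diagram.

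Several points remain open. Equation (15) rests on the cavity method and on the stationarity assumptions of Section 4.2, and we have not tested it in simulations. We have not shown that $\rho(T)$ is monotonic outside the 1+0 phase. In particular, frozen and fluctuating states might coexist below $\Gamma_c$. Finally, impact correction adds a restoring force to (12) without a matching noise. Theorem 1 still applies for $\eta>0$, but the argument of Section 4.2 does not, and the volatility of sophisticated agents is still unknown.
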